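\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Rh}{\hat{\mathbb{R}}}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}

\title[The boundary of a Dirichlet polygon]{The boundary at infinity of a Dirichlet polygon for a quilted flute surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haas and Susskind showed that a compact subset of the line is, apart from isolated parabolic fixed points, the boundary at infinity of a Dirichlet polygon for a quilted flute surface. We give a short proof. The group is written down in one step, by pairing the sides of an ideal polygon, and the boundary is found from one estimate for the derivative of a reflection.
\end{abstract}
\subjclass{30F35, 30F45, 53C22}
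\keywords{Dirichlet polygon, flute surface, reflection}
\maketitle

\section{Introduction}

A flute is a complete hyperbolic surface with the topology of the plane minus an infinite, closed, discrete set. These surfaces were introduced by Basmajian \cite{Bas}. Although a flute has only one infinite end, many distance minimizing rays may run out that end from a given point. Such rays correspond to points at infinity of a Dirichlet polygon. Haas \cite{Haas} studied them on untwisted flutes. Haas and Susskind \cite[Theorem 1]{HS} then assembled untwisted flutes into \emph{quilted} flutes and obtained the following.

\begin{thm}\label{main}
For every nonempty compact set $K\subset\RR$ there are a Fuchsian group $G$, representing a quilted flute surface, and a point $p\in\HH^2$ with the following property. The boundary at infinity of the Dirichlet polygon of $G$ centered at $p$ is the union of $K$ and a countable set of isolated parabolic fixed points of $G$.
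\end{thm}

The hypothesis $K\neq\emptyset$ is tacit in \cite{HS}. It is needed because some minimizing ray always goes out the infinite end.

The proof in \cite{HS}, the only one we know of, builds the surface as a geometric limit and classifies its minimizing rays through a series of length comparisons and a case analysis of homotopy classes. We work on the circle at infinity instead. Over each gap of $K$ we erect a chain of geodesics, and we fold the chain in half. A single distance function shows that the resulting surface is complete and that our polygon is almost a Dirichlet polygon. A single derivative estimate then gives both inclusions in the theorem. No result of \cite{HS} is used.

Our surfaces are nevertheless of the kind invented in \cite{HS}, and we have kept three ideas from that paper: quilting preserves the distance to the core geodesic, crossing an inserted flute should cost a definite amount of length, and a ray which crosses the fixed set of a reflection twice can be shortened. Side pairings that are products of two reflections are classical. They are used by Lakeland \cite{Lak} to produce symmetric Dirichlet polygons, and symmetric ideal polygons are used by Arredondo, Morales and Ram\'{\i}rez Maluendas \cite{AMR} to uniformize untwisted flutes. Dal'Bo, Peign\'e and Sambusetti \cite[\S 6]{DPS} study rays on flutes by means of infinitely generated Schottky groups. Our subdivision of the gaps is the familiar one of Whitney.

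Section \ref{basic} contains definitions and standard facts. In Section \ref{glue} we construct the group and identify the quotient surface. The derivative estimate is in Section \ref{estimate}, and Theorem \ref{main} is proved in Section \ref{boundary}.

\section{Basic facts about flutes and Dirichlet polygons}\label{basic}

\subsection{Quilted flutes}
We follow the terminology of \cite{HS}. A \emph{flute} is a complete hyperbolic surface homeomorphic to $\CC\setminus\{0,1,2,\dots\}$. It is \emph{untwisted} if the homeomorphism can be chosen to make complex conjugation an isometry. The negative real axis is then a geodesic $\beta$, and each interval $(n,n+1)$ is a geodesic $\gamma_n$. The \emph{dividing loop} $\alpha_n$ is the closed geodesic homotopic to $|z|=n+\frac12$. The untwisted flutes used below have a funnel at $0$, bounded by $\alpha_0$. Their infinite end is required to be of the \emph{first kind}, meaning that no embedded half-plane meets all of its neighborhoods.

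Let $A$ be a hyperbolic cylinder with core geodesic $\alpha$, and let $C\subset\alpha$ be closed. For each component $I$ of $\alpha\setminus C$, remove the strip swept out by the geodesics orthogonal to $I$. In its place insert an untwisted flute with $|\alpha_0|=|I|$, cut open along $\beta$, so that $\alpha_0$ replaces $I$ and all the infinite ends lie on the same side of $\alpha$. On the other side of $\alpha$ there remains a funnel, which would contribute an interval to the boundary of every Dirichlet polygon. As in the proof of Theorem \ref{main} in \cite[\S 6.4]{HS}, it is replaced by a twice punctured disc with geodesic boundary $\alpha$. The result is what is meant here by a \emph{quilted flute surface}.

We shall insert one flute for each component of $\Rh\setminus K$, where $\Rh=\RR\cup\{\infty\}$. In \cite{HS} there are by convention at least two flutes. The same is true here unless $K$ is a point or an interval. Those two cases, which the argument of \cite{HS} does not reach, use a single flute.

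\subsection{Dirichlet polygons}
We use the upper half-plane and put $p=i$. The Dirichlet polygon of a torsion-free Fuchsian group $G$ is the closed convex set
\[
D=\{w\in\HH^2 : d(p,w)\le d(gp,w)\text{ for all }g\in G\},
\]
and $\partial_\infty D$ is the part of its closure lying in $\Rh$. For an isometry $g$ of either orientation, let
\[
\|g'(x)\|=|g'(x)|\,\frac{1+x^2}{1+g(x)^2},
\]
extended continuously to $\Rh$. This is the boundary derivative in the disc model centered at $p$, so it obeys the chain rule. The usual expression for the Busemann function in terms of the Poisson kernel says that
\begin{equation}\label{bus}
d(g^{-1}p,w)-d(p,w)\ \searrow\ -\log\|g'(x)\|
\end{equation}
as $w$ tends to $x$ along the ray $[p,x)$. The left side is nonincreasing by the triangle inequality. We need three standard facts.

\begin{itemize}
\item[(a)] \emph{If $x\in\partial_\infty D$, then $\|g'(x)\|\le1$ for all $g\in G$.} Indeed $[p,x)\subset D$ by convexity, and \eqref{bus} applies.
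\item[(b)] \emph{If $r$ is the reflection in a geodesic which strictly separates $x\in\Rh$ from $p$, then $\|r'(x)\|>1$.} Indeed the left side of \eqref{bus}, for $g=r$, is negative once $w$ has crossed the geodesic.
\item[(c)] \emph{A parabolic fixed point in $\partial_\infty D$ is isolated in $\partial_\infty D$.} Indeed, if we conjugate the parabolic to $z\mapsto z+1$, then $D$ lies in a vertical strip of width one.
\end{itemize}

\section{Gluing an ideal polygon}\label{glue}

\subsection{The polygon and the group}
Theorem \ref{main} is unaffected by applying an increasing affine map to $K$. We may therefore assume that
\[
\min K=1/\lambda,\qquad \max K=\lambda,
\]
where $\lambda\ge1$ is as close to $1$ as we please. Call the components of $\Rh\setminus K$ \emph{gaps}. To each gap $J$ we assign a reflection $\rho_J$ preserving $J$, and a set of \emph{vertices} in $J$.

\begin{itemize}
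\item If $J=(u,v)$ is bounded, then $\rho_J(z)=uv/\bar z$. The vertices are the points $x$ with
\[
\frac{x-u}{v-x}=2^n\sqrt{u/v},\qquad n\in\ZZ .
\]
Note that $\rho_J$ replaces $n$ by $-n$.
\item If $J$ is the \emph{outer gap}, the one containing $\infty$, then $\rho_J(z)=1/\bar z$. The vertices are
\[
-1,\qquad -2\lambda,\qquad \lambda(1+2^{-n})\quad(n\ge0),
\]
together with their reciprocals.
\end{itemize}

In both cases the vertices form a bi-infinite sequence running from one end of $J$ to the other, and $\rho_J$ reverses this sequence, fixing one vertex. A \emph{side of $J$} is a geodesic $s$ joining consecutive vertices. Write $I_s\subset J$ for the open arc between these vertices and $r_s$ for the reflection in $s$.

Remove from $\HH^2$ the open half-plane bounded by $s$ and $I_s$, for every side $s$ of every gap. The arcs $I_s$ are disjoint, so the sides are disjoint and form a locally finite family. What remains is a closed convex polygon $P$ with $p$ in its interior. Pair each side $s$ of $J$ with the side $\rho_J(s)$ by
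\[
g_s=\rho_J\,r_s .
\]
This map preserves orientation, agrees with $\rho_J$ on $s$, and carries $P$ to the far side of $\rho_J(s)$. Its inverse is $g_{\rho_J(s)}$. Gluing the sides in this way gives a hyperbolic surface $S$. Let $G$ be the group generated by all the $g_s$. Observe that
\begin{equation}\label{two}
r_{t}\,r_s=g_{t}^{-1}g_s\in G\qquad\text{whenever $s$ and $t$ are sides of the same gap.}
\end{equation}
Taking $s$ and $t$ adjacent shows that every vertex is a parabolic fixed point of $G$.

We use Poincar\'e's polygon theorem in the following form (see \cite{Mas}). Suppose that a polygon is bounded by a locally finite family of disjoint geodesics, paired as above, and that the glued surface is complete. Then the pairings generate a torsion-free Fuchsian group, the polygon is a fundamental polygon for it, and the quotient is the glued surface.

\begin{lemma}\label{almost}
The group $G$ is a torsion-free Fuchsian group with fundamental polygon $P$, and $S=\HH^2/G$. Moreover,
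\[
d(gp,z)\ \ge\ d(p,z)-\log\lambda\qquad\text{for all } z\in P,\ g\in G.
\]
\end{lemma}

\begin{proof}
Let $f(z)$ be the distance from $z$ to the segment $[i/\lambda,\,i\lambda]$. We claim that $f(\rho_J z)=f(z)$ when $z$ is on a side of $J$. If $J$ is the outer gap, then $\rho_J$ preserves the segment. If $J$ is bounded, then its sides lie in the region $1/\lambda\le|z|\le\lambda$. There $f$ is the distance to the imaginary axis, which $\rho_J$ preserves.

Thus $f|_P$ descends to a $1$-Lipschitz function on $S$ with compact sublevel sets. It follows that $S$ is complete, and Poincar\'e's theorem applies. For $z\in P$, the segment from $gp$ to $z$ projects to a path in $S$ between the images of $p$ and $z$. Hence
\[
d(gp,z)\ge f(z)-f(p)=f(z)\ge d(p,z)-\log\lambda. \qedhere
\]
\end{proof}

\subsection{The quotient surface}
We now compare $S$ with the definitions of Section \ref{basic}. Nothing in this subsection is needed for finding $\partial_\infty D$.

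\begin{prop}\label{quilt}
$S$ is a quilted flute surface.
\end{prop}

\begin{proof}
\emph{$S$ is a flute.} Let $\hat S$ be obtained by adding the vertices to $P$ before gluing. If $K$ is a point, then $P$ with its vertices is topologically a closed half-plane. The gluing folds its boundary in half, so $\hat S$ is a plane. Otherwise, the geodesic joining the endpoints of a gap cuts off a piece of $P$. With its vertices, this piece is a strip $\RR\times[0,1]$, glued by $(t,1)\sim(-t,1)$, and the quotient is a closed half-plane. Thus $\hat S$ arises from $\HH^2$ by exchanging a locally finite family of half-planes, with disjoint interiors, for homeomorphic copies. Again $\hat S$ is a plane. The vertices form an infinite, closed, discrete subset of it, so $S$ is a flute.

\emph{$S$ is quilted.} We carry out the removal of half-planes and the gluing in stages. The two sides $|z|=(2\lambda)^{\pm1}$ are paired by $z\mapsto4\lambda^2z$. By themselves they give a cylinder $A$, whose core $\alpha$ is the image of the imaginary axis. Let $C$ be the image of $iK$. The components of $\alpha\setminus C$ correspond to the gaps. For a bounded gap $J=(u,v)$ put $m=\sqrt{uv}$, and for the outer gap put $v=\lambda$ and $m=2\lambda$. The strip of $A$ belonging to $J$ consists of the region $E$ between the geodesics
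\[
\beta=\{|z|=v\}\qquad\text{and}\qquad\gamma_0=\{|z|=m\},
\]
joined along $\gamma_0$ to its mirror image $\rho_J(E)$.

Let $\gamma_1,\gamma_2,\dots$ be the chain of sides leading from $m$ to $v$, and let $T$ be $E$ with the half-planes under these sides removed. The double of $T$ along its boundary $\beta\cup\gamma_0\cup\gamma_1\cup\cdots$ is an untwisted flute $F_J$. Its loop $\alpha_0$ is the double of the segment $[im,iv]$. Cutting $F_J$ along $\beta$ gives $T\cup\rho_J(T)$, with each $\gamma_n$ glued to its image by $\rho_J$. Since $g_s=\rho_J$ on $s$, this is exactly what the sides of $J$ with two positive endpoints make of the strip. So these sides, taken over all gaps, insert the flutes $F_J$ into $A$.

Two sides remain, namely those ending at $-1$. They turn the funnel to the left of $\alpha$ into the double, along its three infinite edges, of the quadrilateral with vertices $i,\ 2\lambda i,\ -2\lambda,\ -1$. This is a twice punctured disc bounded by $\alpha$.

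Lastly, the infinite end of $F_J$ is of the first kind. For $n\ge1$ the Euclidean diameter of $\gamma_n$ is comparable to its distance from $v$, so the lengths $|\alpha_n|=2d(\gamma_n,\beta)$ are bounded. The points sufficiently deep inside an embedded half-plane therefore miss all the dividing loops. They form a connected set of infinite area, which cannot lie in the pair of pants between two consecutive loops, and so lies in the funnel. The half-plane then stays within bounded distance of the funnel, away from the infinite end.
\end{proof}

\section{A lemma about reflections}\label{estimate}

\begin{lemma}\label{half}
If $\lambda$ is sufficiently close to $1$, then for every gap $J$, every side $s$ of $J$ and every $x\in\Rh\setminus J$,
\[
\|r_s'(x)\|<\tfrac12<\|\rho_J'(x)\| .
\]
\end{lemma}

\begin{proof}
Assume $\lambda^2<2$. On $\Rh$ we have $\rho_J(x)=a/x$ with $\lambda^{-2}\le a\le\lambda^2$. Hence
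\[
\|\rho_J'(x)\|=\frac{a(1+x^2)}{a^2+x^2}\ge\min(a,1/a)>\tfrac12 .
\]

In the disc model centered at $p$, the map $r_s$ is an inversion, and its derivative decreases as $x$ moves away from the midpoint of $I_s$. So for the first inequality we may assume that $x$ is an endpoint of $J$. In particular $1/\lambda\le x\le\lambda$.

Suppose that both endpoints of $s$ are positive. By the choice of vertices, their distances from $x$ differ by a factor of at most $2$. If the semicircle $s$ has center $c$ and radius $R$, this says that $|x-c|\ge3R$. Therefore
\[
\|r_s'(x)\|\le\frac{R^2}{(x-c)^2}\,(1+x^2)\le\frac{1+\lambda^2}{9}<\tfrac12 .
\]

Only four sides have a negative endpoint: the side from $2\lambda$ to $-2\lambda$, the side from $-2\lambda$ to $-1$, and their images under $1/\bar z$. For these, $\|r_s'(x)\|$ is a continuous function of $(\lambda,x)$ alone. Its value at $\lambda=x=1$ is $8/17$ for the first side and its image, and $1/37$ for the second and its image. Both numbers are less than $\frac12$.
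\end{proof}

\section{Finding the boundary of the Dirichlet polygon}\label{boundary}

Normalize $K$ so that $\lambda<2$ and Lemma \ref{half} holds. Let $D$ be the Dirichlet polygon of $G$ centered at $p$.

\begin{proof}[Proof of Theorem \ref{main}]
First we show that $K\subset\partial_\infty D$. Let $x\in K$. No side separates $x$ from $p$, so the ray $[p,x)$ lies in $P$. Take $w$ on this ray and $g\ne \mathrm{id}$ in $G$. Since $gp\notin P$, the segment from $gp$ to $w$ meets some side $s$ at a point $z$. Note that $d(p,z)=d(r_sp,z)$. Thus
\begin{align*}
d(gp,w)&=d(gp,z)+d(z,w)\\
&\ge d(r_sp,z)+d(z,w)-\log\lambda &&\text{by Lemma \ref{almost}}\\
&\ge d(r_sp,w)-\log\lambda\\
&\ge d(p,w)+\log2-\log\lambda &&\text{by \eqref{bus} and Lemma \ref{half}}\\
&> d(p,w).
\end{align*}
So the whole ray lies in $D$, and $x\in\partial_\infty D$.

Next let $x\in\partial_\infty D$ lie in a gap $J$. We show that $x$ is a parabolic fixed point. This is known if $x$ is a vertex. Otherwise $x\in I_s$ for a side $s$ of $J$, and we put $y=r_s(x)$. If $y\notin J$, then Lemma \ref{half} gives
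\[
\|g_s'(x)\|=\frac{\|\rho_J'(y)\|}{\|r_s'(y)\|}>1,
\]
contrary to (a). If $y\in I_t$ for a side $t$ of $J$, then (b) gives
\[
\|(r_tr_s)'(x)\|=\|r_t'(y)\|\,\|r_s'(x)\|>1,
\]
contrary to (a) and \eqref{two}. Hence $y$ is a vertex of $J$, and so is $\rho_J(y)=g_s(x)$. Being $G$-equivalent to a vertex, $x$ is a parabolic fixed point.

Thus $\partial_\infty D$ is the union of $K$ and a set of parabolic fixed points. This set is countable because $G$ is, and its points are isolated by (c). By Lemma \ref{almost} and Proposition \ref{quilt}, $G$ represents a quilted flute surface.
\end{proof}

\end{document}
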